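# STATISTICAL INFERENCES FOR UNREGISTERED FUNCTIONAL DATA

Claude

*Autonomous unpublished manuscript*

Functional data usually have to be smoothed and then registered before they are analyzed. For data that need no registration, it is known how many measurements per curve make the substitution of reconstructed for true curves harmless. In this paper we solve the corresponding problem when registration is needed. We observe $n$ curves of Hölder smoothness $\alpha$, with arbitrary variation in amplitude, at $m$ noisy points each, and align them by landmarks or by a smooth criterion. We find the minimax rate for the mean and covariance functions of the registered curves up to constant factors, logarithms included. The rate contains a term that is polynomial in $m$ but decreases only logarithmically in $n$. It gives a necessary and sufficient condition for the combined effect of smoothing and registration to be ignorable. Under this condition, an $L^2$-norm-based test in the functional linear model has the level and local power that it would have for fully observed curves. For alignment at peaks, the critical number of measurements is, up to logarithms, $n^{5/2}$, $n^{7/8}$ and $n^{1/2}$ for $\alpha=2,3,4$. Without registration it is $n^{1/4}$, $n^{1/6}$ and $n^{1/8}$. We also obtain the exact rate for nonparametric time warping of monotone curves.

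**1. Introduction.** In a sample of curves, corresponding features seldom occur at the same time. Children have their growth spurts at different ages, and summer reaches different weather stations on different days. A cross-sectional average blurs such features, so the curves are aligned before they are compared. The observations are

$$y_{ij}=f_i(t_{ij})+\varepsilon_{ij},\qquad j=1,\dots,n_i;\ i=1,\dots,n, \tag{1.1}$$

where the $f_i$ are i.i.d. random functions on $[0,1]$ and $n_i\ge m$. A registration rule assigns to a function $f$ a phase parameter $\tau(f)$, such as the vector of its peak locations, and a time transformation $u\mapsto W(u,\tau(f))$. The registered functions are

$$f_i^*(u)=f_i\{W(u,\tau(f_i))\}. \tag{1.2}$$

We wish to make inferences about their mean function $\eta(u)$, their covariance function $\gamma(u,v)$ and their dependence on covariates.

Zhang and Chen [20] asked when reconstructed curves may be treated as the true ones. They assumed that registration was unnecessary or had already been done, and showed that $m\gg n^{1+1/(2\alpha)}$ suffices. That setting is now well understood. Cai and Yuan [4] proved that the minimax rate for the mean is $n^{-1/2}+(nm)^{-\alpha/(2\alpha+1)}$, so the transition occurs at $m\asymp n^{1/(2\alpha)}$. Zhang and Wang [21] treated covariance functions, and Yan and Yao [18, 19] treated linear regression and principal components. In this theory a shortage of measurements per curve can be offset by observing more curves.

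Less is known when the curves must be registered. Kneip and Gasser [9] studied landmark registration, and Kneip and Engel [8], Silverman [15] and Ramsay and Li [13] studied registration by fitting criteria. Convergence rates for particular procedures appear in [5, 8, 9, 17]. The minimax results we know of concern shifted copies of a single template; see Bigot and Gadat [2], Bigot and Gendre [3] and Bandeira, Niles-Weed and Rigollet [1]. To our knowledge, neither the optimal rate for $\eta$ in (1.2) nor the condition under which registration errors can be ignored has been determined.

In this paper we determine both. Suppose that the rule uses derivatives up to order $\nu$, put $s=\alpha-\nu$, and let $m^{-\theta}$ be the accuracy with which the phase of a single curve can be estimated. We show that the minimax rate for $\eta$ and $\gamma$ is $n^{-1/2}+\rho_{n,m}$, where

$$\rho_{n,m}=(nm)^{-s/(2\alpha+1)}+\Big\{\frac1\Lambda\Big(\frac{\Lambda}{m}\Big)^{\theta}\Big\}^{s},\qquad \Lambda=\log\{e+nm^{1-(2\alpha+1)\theta}\}. \tag{1.3}$$

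The substitution effect can be made negligible if and only if $\sqrt n\,\rho_{n,m}\to0$. The second term of (1.3) is a resolution limit. Detail much finer than the phase uncertainty of one curve cannot be placed on the registered time axis, and a large sample of curves helps only logarithmically.

The estimator still processes one curve at a time, but it is designed to have a very small bias. It draws on several known ideas: unbiased estimation of entire functions [16], the Fock space identity for Poisson processes [11] and hyperbolic truncation of multilinear expansions [14]. The lower bound uses moment matching, as in [12]. The general theory of smooth functionals [7, 10] does not give (1.3). The map $f\mapsto f^*$ loses a derivative each time it is differentiated, and controlling this loss is the main technical step.

Section 2 gives the estimators and proves their optimality. Section 3 treats functional linear models, Section 4 works out special cases, and Section 5 contains the proofs.

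## 2. Basic methodologies.

2.1. *Registration rules.* Let $\|f\|_\alpha$ be the Hölder norm on $[0,1]$. For integer $\alpha$ it requires $f^{(\alpha-1)}$ to be Lipschitz. Let $\Theta\subset\mathbb R^p$ be a closed box and $\mathcal U$ a compact interval. The map $W:\mathcal U\times\Theta\to[0,1]$ is given. We assume that $W(u,\xi)$ and all its derivatives in $\xi$ are continuous. Shifts and piecewise linear interpolation of landmarks are examples.

The phase $\tau(f)$ is the root of $Z(f;\xi)=0$, where $Z=(Z_1,\dots,Z_p)$ has one of two forms.

*Case L (landmarks).* Here $\Theta=I_1\times\dots\times I_p$ for disjoint closed intervals $I_k\subset(0,1)$, and

$$Z_k(f;\xi)=\pm\{f^{(\nu_k)}(\xi_k)-c_k\}$$

with given signs, orders and levels. The orders $0$, $1$ and $2$ give level crossings, extrema and inflection points. Number the landmarks so that $\nu_1$ is the largest order, and put

$$\nu=\nu_1,\qquad s=\alpha-\nu,\qquad \theta=s/(2\alpha+1).$$

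*Case C (smooth criterion).* Here

$$Z(f;\xi)=c(\xi)+\int_0^1\psi(\xi,t)f(t)\,dt$$

with given $C^\infty$ functions $c$ and $\psi$. For example, $Z$ may be the gradient of $\int\{f(t)-f_0(t,\xi)\}^2dt+\mathrm{pen}(\xi)$, where $f_0(\cdot,\xi)$ is a smooth reference curve warped by $\xi$. Put

$$\nu=0,\qquad s=\alpha,\qquad\theta=1/2.$$

Throughout we assume $s\ge1$. In both cases,

$$s/(2\alpha+1)\le\theta\le1/2,\qquad 1\le(2\alpha+1)\theta\le2\alpha. \tag{2.1}$$

Let $\mathcal F=\mathcal F(L,\kappa)$ consist of the functions $f$ with $\|f\|_\alpha\le L$ for which $Z(f;\cdot)$ has a root $\tau=\tau(f)$ at distance at least $\kappa$ from the boundary of $\Theta$, and

$$|Z(f;\xi)|\ge\kappa|\xi-\tau|,\qquad \xi\in\Theta. \tag{2.2}$$

In Case L we also require each $Z_k$ to have slope at least $\kappa$ on $[\tau_k-\kappa,\tau_k+\kappa]$. In Case C we require $\det D_\xi Z(f;\tau)>0$. These requirements say that the registration of the true curve is well defined.

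CONDITION A.

1. The $f_i$ are i.i.d. with an arbitrary unknown law on $\mathcal F$.
2. The pairs $(t_{ij},\varepsilon_{ij})$ are i.i.d. and independent of the curves. The $t_{ij}$ have an unknown density $\varpi\ge\varpi_0>0$ on $[0,1]$. Moreover, $\mathrm E(\varepsilon_{ij}|t_{ij})=0$ and $\mathrm E(\varepsilon_{ij}^2|t_{ij})\le\sigma^2$, where $\sigma>0$.
3. For some fixed $\delta>0$, $n_i\ge m\ge n^\delta$.

We estimate averages of functionals of the form

$$\Psi(f)=\phi(\tau(f))\prod_{l=1}^d f^*(u_l),\qquad d\in\{0,1,2\},\quad \phi\in C^\infty(\Theta). \tag{2.3}$$

These include $f^*(u)$, $f^*(u)f^*(v)$ and the components of $\tau(f)$. The positive constants $c$ and $C$ may change from line to line. They depend only on the registration rule, on $\phi$ and on $\alpha,L,\kappa,\sigma,\varpi_0,\delta$, and in lower bounds on the objects in Condition B below. They do not depend on the $u_l$.

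2.2. *Reconstruction of a registered function.* Fix a kernel $K\in C_c^\infty(0,1)$ with integral one and vanishing moments of orders $1,\dots,\lceil\alpha\rceil$. Fix also a smooth function $\vartheta$ equal to $1$ on $[0,1/3]$ and to $0$ on $[2/3,1]$. For $r\le1/3$, define the smoother

$$S_rg(t)=\int K(x)\big[\vartheta(t)g(t+rx)+\{1-\vartheta(t)\}g(t-rx)\big]dx .$$

Let $H(x)=\int_{-\infty}^xH'$, where the Fourier transform of $H'$ is smooth, real, even, supported in $[-1/2,1/2]$ and equal to $1$ near $0$. Thus $H$ is an entire version of the unit step. Its derivative has integral one and vanishing moments of every positive order.

The construction uses a number $\lambda\ge1$, a coarse bandwidth $b$ and a fine bandwidth $h$, related by

$$b=(\lambda/m)^{1/(2\alpha+1)},\qquad h=2^{-J_0}b\ \ge\ \lambda^{-1}(\lambda/m)^\theta, \tag{2.4}$$

where $J_0\ge0$ is an integer. It has three steps.

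First, we replace evaluation at the root by an integral, as in the Kac–Rice formula. Let $\chi$ be smooth, supported in the interior of $\Theta$, and equal to one at distance at least $\kappa/2$ from the boundary. Put

$$A(g;\xi)=\chi(\xi)\phi(\xi)\prod_{l=1}^d g\{W(u_l,\xi)\},$$

$$F(g)=\int_\Theta A(g;\xi)\,\det\Big[\frac{\partial}{\partial\xi_l}H\Big\{\frac{Z_k(g;\xi)}h\Big\}\Big]_{k,l}\,d\xi . \tag{2.5}$$

This is defined also for smooth complex-valued $g$.

Second, we smooth the argument. In Case C, let $\Phi(g)=F(S_hg)$. In Case L, products of several fine-scale components would be too noisy and have to be removed. Put $b_j=2^{-j}b$, $\Delta_0=S_b$ and $\Delta_j=S_{b_j}-S_{b_{j-1}}$, and let

$$g_z=\sum_{j=0}^{J_0}z^j\Delta_jg,\qquad \Phi(g)=\sum_{a=0}^{J}[z^a]F(g_z),\qquad J=J_0+\lceil C_0\lambda\rceil . \tag{2.6}$$

Here $[z^a]$ extracts a Taylor coefficient and $C_0$ is a sufficiently large constant.

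Third, we estimate $\Phi$ without bias. By a *Poisson sample of rate $m$ from $\bar f$* we mean a Poisson process of pairs $(t_j,y_j)$ with intensity $m\,dt\,Q(t,dy)$. Here $Q$ is a probability kernel with mean $\bar f(t)$ and second moment at most $V=L^2+\sigma^2$. Write

$$\Phi(g)=\sum_{l\ge0}\frac1{l!}\int\Phi_l\,g^{\otimes l}$$

with symmetric kernels $\Phi_l$, and define

$$\hat\Psi=\sum_{B}m^{-|B|}\,\Phi_{|B|}\big((t_j)_{j\in B}\big)\prod_{j\in B}y_j , \tag{2.7}$$

where $B$ runs over the subsets of the sample. This operation replaces $\exp(\int ag)$ by $\prod_j\{1+a(t_j)y_j/m\}$. Since $H'$ is a Fourier integral, (2.7) can be evaluated without listing subsets.

THEOREM 1. *Assume (2.4), with $b$ smaller than a suitable constant. Let $f\in\mathcal F$ and $\|\bar f-f\|_\infty\le Lh^\alpha$. For a Poisson sample of rate $m$ from $\bar f$,*

$$|\mathrm E\hat\Psi-\Psi(f)|\le Ch^s,\qquad \mathrm{Var}(\hat\Psi)\le\frac{e^{C\lambda}}{mh^{2\nu+1}} .$$

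For bounded $\lambda$, the nonlinear functional $\Psi$ is therefore estimated with the bias and variance of a linear kernel estimator of $f^{(\nu)}$. This remains true for bandwidths as small as the phase uncertainty $m^{-\theta}$.

2.3. *Estimation of the mean and covariance functions.* We convert the data (1.1) to Poisson samples as follows. Put $m'=\varpi_0m/4$ and $M=\lceil\sqrt{nm}\rceil$.

1. For each subject, keep a Poisson$(m/2)$ number of observations, chosen at random.
2. Divide $[0,1]$ into $M$ equal bins. In each bin keep a Poisson$(nm'/M)$ number of the pooled observations, chosen at random, together with their subject labels.
3. Move each retained time to an independent uniform position in its bin.

If a Poisson number exceeds the number of observations available, set all estimators to zero.

Now use the construction of Section 2.2 with rate $m'$ and $\lambda=\max(1,c_0\Lambda)$, where $c_0$ is a small constant. Let $h$ be the smallest number of the form $2^{-J_0}b$ such that

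$$h\ge\max\big\{(nm')^{-1/(2\alpha+1)},\ \lambda^{-1}(\lambda/m')^\theta\big\}. \tag{2.8}$$

Compute $\hat\Psi_i$ from (2.7) for each subject. Let $\bar\Psi$ be the average of the $\hat\Psi_i$, truncated at $\pm L^d\|\phi\|_\infty$.

The choice $\Psi(f)=f^*(u)$ gives reconstructions $\hat f_i^*(u)=\hat\Psi_i$ and the estimator $\hat\eta(u)=\bar\Psi$. The choice $\Psi(f)=f^*(u)f^*(v)$ gives $\hat Q_i(u,v)=\hat\Psi_i$ and the estimator $\hat\gamma(u,v)=\bar\Psi-\hat\eta(u)\hat\eta(v)$. Let $\tilde\eta$ and $\tilde\gamma$ be the ideal estimators, namely the sample mean and sample covariance (with divisor $n$) of the true $f_i^*$.

THEOREM 2. *Under Condition A, for all large $n$ and every $\Psi$ of the form (2.3),*

$$\mathrm E\Big\{\bar\Psi-\frac1n\sum_{i=1}^n\Psi(f_i)\Big\}^2\le C\rho_{n,m}^2 .$$

*In particular, uniformly in $u$ and $v$,*

$$\mathrm E\{\hat\eta(u)-\tilde\eta(u)\}^2+\mathrm E\{\hat\gamma(u,v)-\tilde\gamma(u,v)\}^2\le C\rho_{n,m}^2,$$

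$$\mathrm E\{\hat\eta(u)-\eta(u)\}^2+\mathrm E\{\hat\gamma(u,v)-\gamma(u,v)\}^2\le C(n^{-1}+\rho_{n,m}^2).$$

2.4. *Optimality.* A lower bound requires that registration have some effect at the point $u_0\in\mathcal U$ under consideration.

CONDITION B.

1. There are a $C^\infty$ function $f^\circ\in\mathcal F(L/2,2\kappa)$ and a function $f^\bullet\in\mathcal F$ whose registered values at $u_0$ differ. Write $\tau^\circ=\tau(f^\circ)$.
2. In Case L, $W(u_0,\tau^\circ)\ne\tau_1^\circ$, and $\partial f^\circ\{W(u_0,\xi)\}/\partial\xi_1\neq0$ at $\xi=\tau^\circ$.
3. In Case C, $W(u_0,\tau^\circ)\in(0,1)$, and for some $C^\infty$ function $a_0$ the map $z\mapsto W\{u_0,\tau(f^\circ+za_0)\}$ has derivative one at $z=0$.

THEOREM 3. *Assume Conditions A and B, with $n_i=m$, uniform design points and $N(0,\sigma^2)$ errors. For all large $n$,*

$$\inf_T\sup_P P\{|T-\eta(u_0)|\ge c(n^{-1/2}+\rho_{n,m})\}\ge\tfrac14 ,$$

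*and the same holds with $\gamma(u_0,u_0)$ in place of $\eta(u_0)$. Moreover,*

$$\inf_T\sup_P P\{|T-\tilde\eta(u_0)|\ge c\rho_{n,m}\}\ge\tfrac14 . \tag{2.9}$$

*The infima are over all estimators, possibly randomized, and the suprema are over all laws on $\mathcal F$.*

Theorems 2 and 3 together give our main conclusion.

COROLLARY 1. *Under Conditions A and B, the minimax root mean squared error for $\eta(u_0)$ and for $\gamma(u_0,u_0)$ has the exact order $n^{-1/2}+\rho_{n,m}$. An estimator that equals $\tilde\eta(u_0)+o_P(n^{-1/2})$ uniformly over the model exists if and only if*

$$\sqrt n\,\rho_{n,m}\to0. \tag{2.10}$$

REMARK 1. Theorem 3 covers procedures that fit all the curves jointly. Hence joint fitting cannot improve on the rate obtained by averaging the separate reconstructions (2.7).

REMARK 2. The estimator uses $\alpha$ and the constants of the model, and we have not optimized its numerical constants. In Case C the reference curve is fixed. Infinite-dimensional families of warps are covered only for monotone curves (Section 4).

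**3. Functional linear models.** Suppose that the registered functions depend on time-independent covariates $\mathbf x_i\in\mathbb R^q$ through

$$f_i^*(u)=\mathbf x_i^T\boldsymbol\beta(u)+v_i(u).$$

CONDITION C. The pairs $(\mathbf x_i,f_i)$ are i.i.d. and independent of the design points and errors. The $\mathbf x_i$ are bounded, and $\mathrm E\mathbf x_1\mathbf x_1^T$ is invertible. The $v_i$ are independent of the $\mathbf x_i$, with mean zero and covariance function $\gamma\ne0$. The law of $(\mathbf x_i,v_i)$ is fixed, while $\boldsymbol\beta$ may depend on $n$.

3.1. *Coefficient function estimation.* With $\mathbf X=[\mathbf x_1,\dots,\mathbf x_n]^T$, put

$$\hat{\boldsymbol\beta}(u)=(\mathbf X^T\mathbf X)^{-1}\sum_{i}\mathbf x_i\hat f_i^*(u),$$

$$\hat\gamma(u,v)=\frac1n\sum_i\hat Q_i(u,v)-\frac1n\hat{\boldsymbol\beta}(u)^T\mathbf X^T\mathbf X\hat{\boldsymbol\beta}(v).$$

Let $\tilde{\boldsymbol\beta}$ be the ideal estimator, computed from the $f_i^*$.

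3.2. *Significance tests.* Consider $H_0:\mathbf C\boldsymbol\beta=\mathbf c$, where $\mathbf C$ is a $k\times q$ matrix of rank $k$. We use the statistic of Zhang and Chen [20],

$$T_n=\int_{\mathcal U}\big|\{\mathbf C(\mathbf X^T\mathbf X)^{-1}\mathbf C^T\}^{-1/2}\{\mathbf C\hat{\boldsymbol\beta}(u)-\mathbf c(u)\}\big|^2du ,$$

and write $\tilde T_n$ for its ideal version. Let $\omega_r$ and $\hat\omega_r$ be the positive eigenvalues of $\gamma$ and $\hat\gamma$, in decreasing order and padded with zeros. Let $A_1,A_2,\dots$ be independent $\chi_k^2$ variables. We take critical values from the conditional law, given the data, of

$$k\int\hat\gamma(u,u)\,du+\sum_r\hat\omega_r(A_r-k). \tag{3.1}$$

THEOREM 4. *Under Conditions A and C,*

$$\|\hat{\boldsymbol\beta}-\tilde{\boldsymbol\beta}\|_{L^2}=O_P(\rho_{n,m}),\qquad T_n^{1/2}=\tilde T_n^{1/2}+O_P(\sqrt n\,\rho_{n,m}).$$

*Assume also (2.10). Then under $H_0$, $T_n$ converges in law to $\sum_r\omega_rA_r$, and the test based on (3.1) has asymptotically exact level. If $\sqrt n(\mathbf C\boldsymbol\beta-\mathbf c)$ converges in $L^2$, this test has the same limiting power as the ideal test.*

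**4. Some special cases.** If $m\asymp n^\delta$, then (2.10) holds for $\delta>\delta^*$ and fails for $\delta<\delta^*$, where

$$\delta^*=\max\Big\{\frac{2\nu+1}{2s},\ \frac1{2s\theta}\Big\}.$$

Table 1 lists some values. In parentheses is the exponent $(2\alpha+1)/(2s)$ needed to make each single reconstruction accurate to $o_P(n^{-1/2})$, which is the route taken in [20].

TABLE 1. *Critical exponents $\delta^*$*

| Registration | $\alpha=2$ | $\alpha=3$ | $\alpha=4$ | $\alpha=5$ |
|---|---|---|---|---|
| None [4] | 1/4 (5/4) | 1/6 (7/6) | 1/8 (9/8) | 1/10 (11/10) |
| Smooth criterion | 1/2 (5/4) | 1/3 (7/6) | 1/4 (9/8) | 1/5 (11/10) |
| Level crossings | 5/8 (5/4) | 7/18 (7/6) | 9/32 (9/8) | 11/50 (11/10) |
| Peaks | 5/2 (5/2) | 7/8 (7/4) | 1/2 (3/2) | 3/8 (11/8) |

For a smooth criterion the minimax rate simplifies to $n^{-1/2}+(m\log m)^{-\alpha/2}$. For peaks with $\alpha=2$ it is $n^{-1/2}+m^{-1/5}(\log n)^{-4/5}$. In that case, having $n$ curves instead of one reduces the substitution error only by the factor $(\log n)^{4/5}$. For peaks with $\alpha>4$, each of the three terms of the rate dominates on an interval of values of $\delta$.

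Finally, consider nonparametric time warping of monotone curves [6]. The model is $f_i=\mu\circ w_i^{-1}$, where $\mu$ and the random $w_i$ are increasing bijections of $[0,1]$ and $\mathrm Ew_i(u)=u$. Assume only that $\|f_i\|_\alpha\le L$ and that $f_i$ has slope at least $\kappa_0$. Here $0<\kappa_0<1$ and $L$ exceeds the norm of the identity.

COROLLARY 2. *In this model, let $\alpha\ge1$ and let Conditions A2 and A3 hold. For each $y\in(0,1)$, the minimax root mean squared error for $\mu^{-1}(y)$ has the exact order*

$$n^{-1/2}+m^{-\alpha^2/(2\alpha+1)}(\log m)^{-\alpha(\alpha+1)/(2\alpha+1)} .$$

**5. Technical proofs.** We begin with five lemmas. In the first four, $f$, $\bar f$, $b$ and $h$ are as in Theorem 1. For a random variable, $\|\cdot\|_q$ is the $L^q$ norm.

Let $\zeta$ be complex Gaussian white noise on $[0,1]$ with independent real and imaginary parts of equal strength. It is scaled so that $\mathrm E|\int a\zeta|^2=(V/m)\int a^2$ for real $a$.

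LEMMA 1. (a) *For every $B$, uniformly in $l\ge1$, real $x$ and complex $w$,*

$$|H^{(l)}(x+w)|\le C_B(1+|x|)^{-B}e^{|w|}.$$

(b) *Let $P_t$ be the Taylor polynomial of $f$ at $t$, of degree $\lceil\alpha\rceil-1$. For $h\le r\le1/3$, $k\ge0$ and $q\ge2$,*

$$|(S_r\bar f)^{(k)}(t)-P_t^{(k)}(t)|\le C_kr^{\alpha-k},\qquad \|(S_r\zeta)^{(k)}(t)\|_q\le C_k\Big(\frac{q}{mr^{2k+1}}\Big)^{1/2}.$$

PROOF. The Fourier transform of $H^{(l)}$ is $(i\omega)^{l-1}$ times that of $H'$. It is supported in $[-1/2,1/2]$, so each of its derivatives is bounded uniformly in $l$. This gives (a) for $w=0$, and Taylor's series gives the general case.

The kernel of $g\mapsto(S_rg)^{(k)}(t)$ is supported within distance $r$ of $t$ and bounded by $C_kr^{-k-1}$. On its support, $|\bar f-P_t|\le Cr^\alpha$. Since $S_rP_t=P_t$, both bounds in (b) follow. □

LEMMA 2. *We have $\mathrm E\hat\Psi=\Phi(\bar f)$. For every constant $a$, $\mathrm{Var}(\hat\Psi)\le\mathrm E|\Phi(\bar f+\zeta)-a|^2$.*

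PROOF. The functional $\Phi$ is built from polynomials and from $H$, applied to affine functionals with bounded kernels. By Lemma 1(a), $\sup|\Phi_l|$ grows at most geometrically in $l$. Hence all the series below converge absolutely. The $l$th derivative of $\Phi$ at $\bar f$ has the kernel

$$\Phi_l^{\bar f}=\sum_{k\ge0}\frac1{k!}\int\Phi_{l+k}(\cdot,\mathbf t)\,\bar f^{\otimes k}(\mathbf t)\,d\mathbf t .$$

For a Poisson process, the expected sum of a function over ordered $l$-tuples of distinct points is its integral against the $l$th power of the intensity [11, Chapter 4]. This gives $\mathrm E\hat\Psi=\Phi(\bar f)$. Now square (2.7), group the pairs of subsets by the size $l$ of their intersection, and use the same formula. With $V_0(t)=\int y^2Q(t,dy)\le V$, we obtain

$$\mathrm{Var}(\hat\Psi)=\sum_{l\ge1}\frac{1}{l!\,m^l}\int(\Phi_l^{\bar f})^2V_0^{\otimes l}\le\sum_{l\ge1}\frac{(V/m)^l}{l!}\int(\Phi_l^{\bar f})^2 . \tag{5.1}$$

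The function $w\mapsto\Phi(\bar f+w\zeta)$ is well defined and entire, because $\Phi$ involves only smoothed versions of its argument. Its $l$th Taylor coefficient is $\int\Phi_l^{\bar f}\zeta^{\otimes l}/l!$, which is an integral of products of $l$ linear functionals of $\zeta$. By Wick's formula for circular complex Gaussian variables, its second absolute moment is the $l$th term on the right of (5.1). Finally, $e^{i\varphi}\zeta$ has the law of $\zeta$. Averaging over $\varphi$ and using Parseval's identity proves the claim. □

LEMMA 3. *We have $|F(f)-\Psi(f)|\le Ch^s$. For a smooth complex $g$, put $\Gamma=Z(g;\cdot)-Z(f;\cdot)$ and $\Omega(\xi)=h^{-p}(1+|\xi-\tau|/h)^{-p-1}$. Then*

$$|F(g)-F(f)|\le C\int_\Theta\Omega\,e^{C|\Gamma|/h}(1+|D\Gamma|)^p\big\{|A(g;\cdot)-A(f;\cdot)|+|\Gamma|\big\}\,d\xi. \tag{5.2}$$

*In particular, $|F(S_h\bar f)-\Psi(f)|\le Ch^s$.*

PROOF. On a neighborhood of $\tau$ of fixed size, $Z(f;\cdot)$ is an orientation-preserving bi-Lipschitz map. Its inverse $Z^{-1}$ has bounded $s$-Hölder norm. By (2.2) and Lemma 1(a), the rest of $\Theta$ contributes $O(h^s)$ to $F(f)$. The substitution $x=Z(f;\xi)/h$ gives

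$$F(f)=\int_{|x|\le c/h}A\{f;Z^{-1}(hx)\}\prod_kH'(x_k)\,dx+O(h^s).$$

The function $A\{f;Z^{-1}(\cdot)\}$ has bounded $s$-Hölder norm and equals $\Psi(f)$ at the origin. Taylor's formula, with the vanishing moments and rapid decay of $H'$, gives the first claim.

Next put $U_k=H\{Z_k(f;\cdot)/h\}$, $\tilde U_k=H\{Z_k(g;\cdot)/h\}$ and $A=A(f;\cdot)$. A Jacobian determinant of Lipschitz functions integrates to zero when one of the functions has compact support. Changing one row at a time therefore gives

$$\begin{aligned}F(g)-F(f)={}&\int\{A(g;\cdot)-A\}\det D\tilde U\\&-\sum_{k=1}^p\int(\tilde U_k-U_k)\det D(\tilde U_1,\dots,\tilde U_{k-1},A,U_{k+1},\dots,U_p).\end{aligned}$$

Let $E_k=h^{-1}(1+|Z_k(f;\cdot)|/h)^{-p-1}e^{|\Gamma|/h}$. By Lemma 1(a),

$$|DU_k|+|D\tilde U_k|\le CE_k(1+|D\Gamma|),\qquad|\tilde U_k-U_k|\le CE_k|\Gamma|.$$

Also $|DA|\le C$, and (2.2) gives $\prod_kE_k\le C\Omega e^{p|\Gamma|/h}$. This proves (5.2).

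For $g=S_h\bar f$, Lemma 1(b) gives $|\Gamma|\le Ch^s\le Ch$, $|D\Gamma|\le C$ and $|A(g;\cdot)-A|\le Ch^\alpha$. Since $\int\Omega\le C$, the last claim follows. □

The next lemma is the main step in Case L. For $\mathbf j\in\{0,\dots,J_0\}^N$, let $|\mathbf j|$ be the sum of its entries. Put $w_{\mathbf j}=1$ if $N=1$, and $w_{\mathbf j}=2^{\max\mathbf j-J_0}$ if $N\ge2$. Then

$$\sum_{|\mathbf j|=a}w_{\mathbf j}\le C^N2^{(a-J_0)_+/2}. \tag{5.3}$$

This is clear for $N=1$. For $N\ge2$, if $j_1$ is the largest entry, then

$$w_{\mathbf j}\le w_{\mathbf j}^{1/2}=2^{(a-J_0)/2}\prod_{i\ge2}2^{-j_i/2}.$$

Summing over $j_2,\dots,j_N$ and over the position of the largest entry gives (5.3).

LEMMA 4. *In Case L, let $g=\bar f+\iota\zeta$ with $\iota\in\{0,1\}$. There is an absolutely convergent expansion*

$$F(g_z)=T_\varnothing+\sum_{N\ge1}\ \sum_{\mathbf j\in\{0,\dots,J_0\}^N}z^{|\mathbf j|}T_{\mathbf j},$$

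*where $T_\varnothing$ is nonrandom and*

$$\|T_{\mathbf j}\|_2\le\frac{C^N}{N!}\,h^{1-N}w_{\mathbf j}\prod_{i=1}^Ne_{j_i},\qquad e_j=b_j^s+\iota\Big(\frac N{mb_j^{2\nu+1}}\Big)^{1/2}. \tag{5.4}$$

PROOF. *The center of the expansion.* Put $f_\star=S_b\bar f$. If $s>1$, let $Y_k=Z_k(f_\star;\cdot)$. If $s=1$, let $Y_k$ be the convolution of $Z_k(f;\cdot)$ with a smooth probability density of width $b$. For small $b$, in either case:

- $|Y_k'|\le C$ on $I_k$;
- $Y_k'\ge\kappa/2$ and $|Y_k''|\le C/b$ within distance $\kappa/2$ of $\tau_k$;
- $|Y_k|\ge c$ at the points of $I_k$ whose distance from $\tau_k$ is at least $\kappa/4$.

Put $H_{kl}=H^{(l)}(Y_k/h)$. Lemma 1(a) gives

$$\int_{I_k}|H_{kl}|\le Ch,\qquad l\ge1. \tag{5.5}$$

Let $\chi_k$ be a smooth cutoff that equals one within $\kappa/4$ of $\tau_k$ and vanishes beyond $\kappa/2$. For $l\ge2$ we have $H_{kl}=P_{kl}'+R_{kl}$, where

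$$P_{kl}=h\chi_kH_{k,l-1}/Y_k',\qquad R_{kl}=(1-\chi_k)H_{kl}-h(\chi_k/Y_k')'H_{k,l-1}.$$

By (5.5) and Lemma 1(a),

$$\int|P_{kl}|\le Ch^2,\qquad\int|R_{kl}|\le Ch^2/b. \tag{5.6}$$

*The expansion.* Write

$$g_z=f_\star+\sum_{j=0}^{J_0}z^jD_{0j},\qquad Z_k(g_z;\cdot)=Y_k+\sum_{j=0}^{J_0}z^jD_{kj}\quad(1\le k\le p).$$

By Lemma 1(b) and the choice of $Y_k$,

$$\|D_{kj}^{(r)}(t)\|_{2N}\le Ce_jb_j^{-r}. \tag{5.7}$$

We need this for $r\le p+1$ when $k=0$, and for $r\le1$ when $k\ge1$.

The matrix in (2.5) is now diagonal. Expand its $k$th copy of $H$ about $Y_k/h$, and multiply out the $d$ factors of $A$. A term of the result is specified by Taylor orders $l_1,\dots,l_p\ge0$, a choice of $l_0$ of the factors of $A$, and a string $\mathbf j$ of length $N=l_0+\dots+l_p$. The term equals $z^{|\mathbf j|}T/(l_1!\cdots l_p!)$, where

$$T=\int\bar A(\xi)\prod_{k=1}^p\frac{\partial}{\partial\xi_k}\{h^{-l_k}H_{kl_k}G_k\}\,d\xi .$$

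Here $G_k$ is a product of $l_k$ functions $D_{kj}$. The function $\bar A$ is $A(f_\star;\cdot)$ with $l_0$ copies of $f_\star$ replaced by functions $D_{0j}$. The series converges absolutely by Lemma 1(a), and the term with $N=0$ is nonrandom.

For given $\mathbf j$, let $T_{\mathbf j}$ be the sum of the corresponding quantities $T/(l_1!\cdots l_p!)$. By the multinomial theorem, the weights $1/(l_1!\cdots l_p!)$ add up to at most $C^N/N!$. With $\Pi=\prod_ie_{j_i}$, it remains to prove that

$$\|T\|_2\le C^Nh^{1-N}w_{\mathbf j}\Pi. \tag{5.8}$$

*The bound for one term.* Let $\mathcal K=\{k\ge1:l_k\ge1\}$, and integrate by parts once in each $\xi_k$ with $k\in\mathcal K$. This gives

$$T=\pm\int G\prod_{k\in\mathcal K}h^{-l_k}H_{kl_k}\prod_{k\notin\mathcal K}h^{-1}H_{k1}Y_k'\;d\xi,\qquad G=(\partial_{\mathcal K}\bar A)\prod_{k\in\mathcal K}G_k .$$

Only $G$ is random. Put $\underline b=b_{\max\mathbf j}\in[h,b]$. Put $o=|\mathcal K|$ if $l_0\ge1$, and $o=|\mathcal K|-1$ if $l_0=0$.

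Since $\alpha\ge1$, we have $|f_\star|\le C$ and $|f_\star^{(r)}|\le Cb^{1-r}$ for $1\le r\le p+1$. Together with (5.7) and Hölder's inequality, this yields

$$\|G(\xi)\|_2\le C^N\Pi\,\underline b^{-o},\qquad\|\partial_kG(\xi)\|_2\le C^N\Pi\,\underline b^{-o-1}.$$

Let $o'=\sum_{k\in\mathcal K}(l_k-1)$, and note that $o+o'\le N-1$.

If $o'=0$, Minkowski's inequality and (5.5) give $\|T\|_2\le C^N\Pi\,\underline b^{1-N}$. This implies (5.8), because $w_{\mathbf j}=h/\underline b\le1$ when $N\ge2$.

If $o'\ge1$, then some $l_k\ge2$. Substitute $H_{kl_k}=P_{kl_k}'+R_{kl_k}$ and integrate the first part by parts. By (5.5) and (5.6),

$$\|T\|_2\le C^N\Pi\,\underline b^{-o}h^{-o'}(h/\underline b),$$

which again implies (5.8). □

LEMMA 5. *Consider one subject with $m$ uniform design points and $N(0,\sigma^2)$ errors. Let $f^\circ,a,v$ be bounded real functions, let $N\ge1$ be an integer, and let $R\ge1$. Suppose that every function $x=za+2wv$ with complex $|z|\le4N$ and $|w|\le2R$ satisfies*

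$$\|x\|_\infty\le\sigma,\qquad 2m\int|x|^2\le N\sigma^2 .$$

*Let $\Pi_\pm$ be the law of $f^\circ+ka\pm(-1)^kv$, where $k$ is binomial$(N,1/2)$. Then the squared Hellinger distance between the two resulting laws of the data is at most $e^{-N}R^{-2}$.*

PROOF. Take as reference the law of the data for the curve $f^\circ-v$, with errors $\varepsilon_j$. Put

$$G(z,w)=\prod_{j=1}^m\exp\Big\{\frac{x(t_j)\varepsilon_j}{\sigma^2}-\frac{x(t_j)^2}{2\sigma^2}\Big\}.$$

This function is entire, and for real $z,w$ it is a likelihood ratio. In the stated region,

$$\mathrm E|G|^2=\Big(\int e^{|x|^2/\sigma^2}\Big)^m\le e^N.$$

The two mixture densities satisfy $p_++p_-\ge2^{-N}$ and

$$p_+-p_-=2^{-N}\sum_{k=0}^N\binom Nk(-1)^k\{G(k,1)-G(k,0)\}.$$

Up to sign, the sum is an average of $\partial_z^N\partial_wG$ over $[0,N]\times[0,1]$. Cauchy's formula with radii $eN$ and $R$ bounds its $L^2$ norm by

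$$N!\,(eN)^{-N}R^{-1}e^{N/2}\le e^{-N/2}R^{-1}.$$

The squared Hellinger distance is at most $\mathrm E\{(p_+-p_-)^2/(p_++p_-)\}$, and the result follows. □

PROOF OF THEOREM 1. In Case C, the bias bound follows from Lemmas 2 and 3. For the variance, apply (5.2) to $g=S_h(\bar f+\zeta)$.

The function $\Gamma$ and its first derivatives are Gaussian, with means $O(h^\alpha)$ and variances $O(1/m)$. By (2.4), $1/(mh^2)\le\lambda$. Hence every fixed moment of $e^{C|\Gamma|/h}$ is at most $e^{C\lambda}$.

By (2.4) we also have $mh\ge1$ and $h^\alpha\le(\lambda/mh)^{1/2}$. Every fixed $L^q$ norm of the expression in braces in (5.2) is therefore at most $C(\lambda/mh)^{1/2}$. The inequalities of Minkowski and Hölder give

$$\|\Phi(\bar f+\zeta)-F(f)\|_2\le e^{C\lambda}(mh)^{-1/2},$$

and Lemma 2 completes this case.

In Case L, (2.4) says that $b^s/h\le\lambda$. Apply Lemma 4 with $\iota=0$. At $z=1$ we have $g_z=S_h\bar f$, so $F(S_h\bar f)-\Phi(\bar f)$ is the sum of the $T_{\mathbf j}$ with $|\mathbf j|>J$. By (5.3), (5.4) and $s\ge1$,

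$$|F(S_h\bar f)-\Phi(\bar f)|\le b^s\sum_{N\ge1}\frac{C^N\lambda^{N-1}}{N!}\sum_{a>J}2^{-sa}2^{(a-J_0)/2}\le h^se^{C\lambda}2^{-(J-J_0)/2}.$$

The constant here does not depend on $C_0$. For large $C_0$ the right side is at most $h^s$, and Lemmas 2 and 3 give the bias bound.

Now apply Lemma 4 with $\iota=1$. Put $\varsigma=(mb^{2\nu+1})^{-1/2}$, so that $b^s=\sqrt\lambda\,\varsigma$ and $\varsigma/h\le\sqrt\lambda$. Then

$$h^{1-N}\prod_ie_{j_i}\le\varsigma\,2^{(\nu+1/2)|\mathbf j|}(\lambda+\sqrt{\lambda N})^N .$$

Summing over $|\mathbf j|\le J$ with (5.3), we get

$$\|\Phi(\bar f+\zeta)-T_\varnothing\|_2\le\varsigma\,2^{(\nu+1/2)J}\,2^{(J-J_0)/2}\sum_{N\ge1}\frac{C^N(\lambda+\sqrt{\lambda N})^N}{N!}.$$

The series is at most $e^{C\lambda}$, by $N^N\le e^NN!$ and the Cauchy–Schwarz inequality. Also $J-J_0\le C\lambda$ and $\varsigma\,2^{(\nu+1/2)J_0}=(mh^{2\nu+1})^{-1/2}$. Lemma 2 gives the variance bound. □

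PROOF OF THEOREM 2. Condition on the curves. Consider an ideal version of the conversion in Section 2.3, in which further independent observations are supplied whenever too few are available.

After step 1, each bin contains a Poisson number, with mean at least $2nm'/M$, of i.i.d. triples (subject, time, response). The subject labels are uniform and the bins are independent. After steps 2 and 3, the subjects therefore have independent Poisson samples of rate $m'$ from functions $\bar f_i$. On each bin, $\bar f_i$ is the $\varpi$-weighted average of $f_i$. By (2.8),

$$\|\bar f_i-f_i\|_\infty\le L/M\le Lh^\alpha.$$

By Poisson tail bounds and Condition A3, the actual and ideal conversions differ with probability at most

$$ne^{-cm}+Me^{-cnm/M}=o(\rho_{n,m}^2).$$

Since $\bar\Psi$ is truncated, we may work with the ideal conversion.

Because $\Lambda\le C\log m$, we have $b\to0$. By (2.1), the right side of (2.8) is at most $b$. Thus $h$ is well defined, and $h^s\asymp\rho_{n,m}$. Theorem 1 gives

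$$\mathrm E\Big[\frac1n\sum_i\{\hat\Psi_i-\Psi(f_i)\}\Big]^2\le Ch^{2s}\Big(1+\frac{e^{C_1\lambda}}{nmh^{2\alpha+1}}\Big) \tag{5.9}$$

for a constant $C_1\ge1$. Take $c_0=1/(2C_1)$.

If $\lambda=1$, the last fraction is bounded by (2.8). Otherwise $\Lambda\ge2$ and $e^{C_1\lambda}=e^{\Lambda/2}$. In that case (2.8) gives

$$nmh^{2\alpha+1}\ge c\,nm^{1-(2\alpha+1)\theta}\Lambda^{-2\alpha-1}\ge c\,e^\Lambda\Lambda^{-2\alpha-1},$$

so the fraction is again bounded. This proves the first assertion. The others follow because the $f_i^*$ and $\hat\eta$ are bounded by $L$. □

PROOF OF THEOREM 3. Let $t_0=\tau_1^\circ$ in Case L and $t_0=W(u_0,\tau^\circ)$ in Case C. In Case L we may suppose that the sign in $Z_1$ is positive, and we write $\kappa^\circ$ for the slope of $Z_1(f^\circ;\cdot)$ at $t_0$. Let $\chi_0\in C_c^\infty(-1,1)$ equal one on $[-1/2,1/2]$, and put $\psi_0(x)=\chi_0(x)x^\nu/\nu!$. Let $\epsilon$ be a small constant.

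For each of the two terms of $\rho_{n,m}$, denoted by $\rho$, we construct coupled random functions $f_+,f_-\in\mathcal F$ with the following properties.

(i) The laws of the data for $n$ subjects are within total variation distance $1/10$.

(ii) The difference $f_+^*(u_0)-f_-^*(u_0)$ has a fixed sign and modulus at least $c\rho$.

(iii) Both $f_\pm^*(u_0)$ tend uniformly to $f^{\circ*}(u_0)$, and their variances are at most $Cm^{-2\theta}$.

*The first term.* With $h=(nm)^{-1/(2\alpha+1)}$, take the nonrandom functions

$$f_\pm=f^\circ\pm\epsilon h^\alpha\psi_0\{(t-t_0)/h\}.$$

The perturbation has Hölder norm $O(\epsilon)$, so $f_\pm\in\mathcal F$. The Kullback–Leibler divergence for the whole data set is $O(\epsilon^2)$, which gives (i).

In Case L, the first landmark moves by an amount of order $\epsilon h^s$, in opposite directions for the two signs. The other landmarks do not move, and the curves equal $f^\circ$ near $W(u_0,\tau^\circ)$. Condition B2 gives (ii).

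In Case C, the perturbation has $L^1$ norm $O(h^{\alpha+1})$ and so moves $\tau$ by $O(h^{\alpha+1})$. It changes the curve near $t_0$ by $\pm\epsilon h^\alpha$, which gives (ii). Property (iii) is clear in both cases.

*The second term.* Put

$$N=\lceil\Lambda\rceil,\qquad b=(N/m)^{1/(2\alpha+1)},\qquad \ell=(N/m)^\theta,\qquad h=\epsilon\ell/N.$$

Then $h^s\asymp\rho$, and $N^2h\to0$ by Condition A3. Define

$$a(t)=\begin{cases}-\pi\kappa^\circ h\,b^\nu\psi_0\{(t-t_0)/b\}&\text{in Case L},\\ \pi h\,a_0(t)&\text{in Case C},\end{cases}$$

$$v(t)=\epsilon h^\alpha\chi_0\Big(\frac{t-t_0}\ell\Big)\cos\Big(\frac{t-t_0}h-\frac{\nu\pi}2\Big).$$

Let $f_\pm=f^\circ+ka\pm(-1)^kv$, with $k$ binomial$(N,1/2)$. Each unit of $k$ moves the phase by half a period of $v$, and the factor $(-1)^k$ compensates for this. Both $Na$ and $v$ have Hölder norm $O(\epsilon)$, so $f_\pm\in\mathcal F$.

In Case L we have $\ell=b^s\le b$. On $|t-t_0|\le\ell/2$,

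$$Z_1(f_\pm;t)=Z_1(f^\circ;t)-\pi\kappa^\circ hk\pm(-1)^k\epsilon h^s\cos\{(t-t_0)/h\}.$$

Without the last term, the root is $t_0+\pi hk+O(N^2h^2)=t_0+\pi hk+o(h)$, which lies within $\ell/4$ of $t_0$. The last term moves it by at most $C\epsilon h$. Within that distance, $(-1)^k\cos\{(t-t_0)/h\}\ge1/2$. Hence

$$\tau_1(f_-)-\tau_1(f_+)\ge c\epsilon h^s\qquad\text{for every }k,$$

and Condition B2 gives (ii).

In Case C, $\int|v|=o(h^\alpha)$, so $v$ moves $\tau$ by $o(h^\alpha)$. By Condition B3, $W\{u_0,\tau(f_\pm)\}=t_0+\pi hk+o(h)$. Therefore, uniformly in $k$,

$$f_+^*(u_0)-f_-^*(u_0)=2\epsilon h^\alpha\{1+o(1)\},$$

which is (ii).

In both cases, $f_\pm^*(u_0)$ is within $O(h)$ of a Lipschitz function of $hk$ that takes the value $f^{\circ*}(u_0)$ at zero. Its variance is therefore at most $CNh^2\le Cm^{-2\theta}$, since $\theta\le1/2$. This gives (iii).

For (i), apply Lemma 5 with $R=(mh^{2\alpha}\ell)^{-1/2}$. By (2.1),

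$$R^{-2}\le\epsilon^{2\alpha}m^{1-(2\alpha+1)\theta}\le1.$$

In both cases,

$$m\int(Na)^2\le C\epsilon^2N,\qquad m\int(Rv)^2\le C\epsilon^2,\qquad\|Na\|_\infty+\|Rv\|_\infty\to0 .$$

So the lemma applies when $\epsilon$ is small. The squared Hellinger distance for $n$ subjects is at most

$$\epsilon^{2\alpha}\,nm^{1-(2\alpha+1)\theta}e^{-\Lambda}\le\epsilon^{2\alpha},$$

which gives (i).

*Conclusion.* Use the pair that belongs to the larger term of $\rho_{n,m}$. By (i), (ii) and Le Cam's two-point inequality, every estimator misses $\eta(u_0)$ by at least $c\rho_{n,m}$, with probability at least $0.45$, under one of the two laws. By (iii) and (2.1),

$$\tilde\eta(u_0)-\eta(u_0)=O_P(n^{-1/2}m^{-\theta})=o_P(\rho_{n,m}).$$

This proves (2.9).

For the covariance, mix each law equally with the point mass at $f^\bullet$. This preserves (i), since it amounts to replacing each subject's data independently with probability $1/2$. Put $X_\pm=f_\pm^*(u_0)-f^{\bullet*}(u_0)$. These variables tend uniformly to a number $x_0\ne0$. The two values of $\gamma(u_0,u_0)$ are $\mathrm EX_\pm^2/2-(\mathrm EX_\pm)^2/4$. Because $X_+-X_-$ has a fixed sign, their difference is

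$$\{x_0/2+o(1)\}\,\mathrm E(X_+-X_-),$$

which has modulus at least $c\rho_{n,m}$.

Finally, consider the laws on $\{f^\circ,f^\bullet\}$ that give $f^\bullet$ the probabilities $1/4$ and $1/4+\epsilon n^{-1/2}$. They satisfy (i), and they separate both $\eta(u_0)$ and $\gamma(u_0,u_0)$ by $cn^{-1/2}$. Taking the larger of the bounds completes the proof. □

PROOF OF THEOREM 4. Work with the ideal conversion, which agrees with the actual one with probability tending to one. Conditionally on the covariates and curves, (5.9) remains valid when its summands are multiplied by the bounded components of $\mathbf x_i$. Integrate over $u$ and use the convergence of $\mathbf X^T\mathbf X/n$. This gives the bound for $\hat{\boldsymbol\beta}$, and the triangle inequality in $L^2$ gives the bound for $T_n^{1/2}$.

The same argument for $\hat Q_i$, with the law of large numbers, shows that in probability

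$$\|\hat\gamma-\gamma\|_{L^2}\to0,\qquad\int\hat\gamma(u,u)\,du\to\sum_r\omega_r.$$

By the Hoffman–Wielandt inequality, $\sum_r(\hat\omega_r-\omega_r)^2\le\|\hat\gamma-\gamma\|_{L^2}^2$. Hence the conditional law of (3.1) converges in probability to that of $\sum_r\omega_rA_r$. The limit has a continuous distribution function that is strictly increasing on $(0,\infty)$, so the critical values converge too.

By the central limit theorem in $L^2(\mathcal U)$, the process whose squared norm is $\tilde T_n$ converges to a vector of $k$ independent Gaussian processes with covariance $\gamma$. Their means vanish under $H_0$, and under local alternatives they are determined by the limit of $\sqrt n(\mathbf C\boldsymbol\beta-\mathbf c)$. Under $H_0$, the Karhunen–Loève expansion shows that the squared norm has the law of $\sum_r\omega_rA_r$. Under (2.10), $T_n-\tilde T_n\to0$ in probability in both situations. The claims on level and power follow. □

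PROOF OF COROLLARY 2. We have $f_i^{-1}=w_i\circ\mu^{-1}$, so $\mu^{-1}(y)=\mathrm Ef_i^{-1}(y)$. This is the mean of a landmark with $\nu=0$, and the landmark lies in $[y/L,\,1-(1-y)/L]$. Theorem 2 with $d=0$ and $\phi(\xi)=\xi$ gives the upper bound $C(n^{-1/2}+\rho_{n,m})$.

Conversely, every law on the admissible increasing bijections belongs to the model: take $\mu=(\mathrm Ef_i^{-1})^{-1}$ and $w_i=f_i^{-1}\circ\mu$. With $f^\circ(t)=t$ and small $\epsilon$, the curves constructed for Case L in the proof of Theorem 3 are admissible. They separate the mean landmark by $c\rho_{n,m}$. Mixing two fixed curves with different crossing times gives the lower bound $cn^{-1/2}$.

It remains to simplify the rate. The first term of $\rho_{n,m}$ is at most $\max(n^{-1/2},m^{-\alpha})$, so it can be dropped. The second term can exceed $n^{-1/2}$ only if $n\ge m^{2\alpha^2/(2\alpha+1)}$. In that range $\Lambda\asymp\log m$, which gives the stated form. □
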